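\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Broadband All-Optical Switch Near the Loss Limit in a Microdisk Cavity Using Dressed-State Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A microdisk in rubidium vapor has been predicted to switch light with 38 dB contrast and 0.1 dB loss at line center. We show that the same disk, vapor and control field give more than 40 dB contrast and less than 0.03 dB loss across a 1 GHz band, if the disk is placed in an interferometer and the signal is tuned between the one-photon and two-photon resonances. At a single frequency the extinction is complete and the loss is 0.014 dB, within 20\% of a lower bound that we prove for all detunings and all passive networks. With one hundredth of the control intensity the loss is 0.033 dB. These figures, like the earlier ones, assume a local, continuous vapor. We also estimate the limits set by wall collisions and finite atom number.
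\end{abstract}

\maketitle

\section{Introduction}

A photon in a multiplexed source or a loop memory passes through many switches, so even a small loss or crosstalk per pass limits the size of the system. Atomic vapors are attractive switching media because a weak control beam can change their response substantially. Microresonators lower the required power further. They have been used to switch light with rubidium on a chip \cite{Hendrickson,Stern} and have recently reached collective strong coupling with thermal atoms \cite{Cheng}.

One family of such devices relies on the Zeno effect, in which strong absorption or frequency conversion keeps the signal out of a resonator \cite{Jacobs,Hendrickson,McCusker}. Clader, Hendrickson, Camacho and Jacobs \cite{Clader} proposed using the resonant absorption of rubidium for this purpose and removing it by electromagnetically induced transparency (EIT). For 2~$\mu$W of control power they predicted 38 dB contrast and 0.1 dB loss on resonance, with 20 dB contrast in both ports over 170 MHz. That band could be widened to about 500 MHz at a loss of 0.5 dB. We know of no later proposal for a vapor switch that improves on these figures. A transistor version was predicted to give 25 dB contrast with 0.5 dB loss \cite{Transistor}. Experiments using the same transitions off resonance have produced a phase shift of $0.9\pi$ at 83\% transmission \cite{Davis}, and a cavity switch with up to 17.5 dB extinction and losses down to 2.4 dB \cite{Booton}.

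General limits on switching loss are also known. They originate in circuit theory \cite{Schaug,Kawakami} and have been extended to optical materials \cite{Zanotto} and to cavity-coupled emitters \cite{Budget}. They give the least loss once the two states of the switching element are specified. They leave open which pair of states a thermal vapor should be driven between, and how the answer depends on the control intensity.

Here we answer these questions for the device of Ref.~\cite{Clader}. Its performance is limited by two kinds of inhomogeneity. Doppler broadening makes the resonant absorption about 65 times weaker than that of atoms at rest. In addition, the evanescent control field takes every value between zero and its maximum. A slightly detuned signal therefore always finds a layer of atoms whose Autler--Townes sideband absorbs it.

Both problems can be removed by the choice of detunings. A detuned control beam separates the one-photon and two-photon resonances, and increasing its intensity only pushes them farther apart. The interval between them, which we call the gap, is thus free of resonances at every distance from the disk. A signal in the gap and outside the Doppler profile is absorbed only through the natural linewidths. Its refractive shift is nevertheless large, and the control beam removes most of that shift. An interferometer converts this change into a change of output port. The two states can also be given nearly equal dispersion, so that the switch works across most of the gap beyond the Doppler wing.

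Several ingredients are established. These include ladder phase modulation \cite{Davis,Booton}, resonator-enhanced interferometers \cite{Heebner}, the insensitivity of far-detuned polaritons to Gaussian broadening \cite{Houdre}, and the role of level repulsion in Doppler-broadened ladders \cite{Urvoy}. Our contributions are the use of the gap to overcome the nonuniform control field, explicit designs that improve the loss, contrast, bandwidth and control intensity of Ref.~\cite{Clader}, and a bound showing that little further reduction in loss is possible. All new numbers are direct evaluations of the formulas given below.

\section{Theoretical Model}

We keep the Si$_3$N$_4$ disk of Ref.~\cite{Clader} and its cascade $5S_{1/2}\to5P_{3/2}\to5D_{5/2}$, labelled $\ket{1}$, $\ket{2}$, $\ket{3}$. The 780 nm signal and the 776 nm control share one transverse profile, and we take them to circulate in opposite directions. We also keep the idealizations of that work. The fields are in steady state, the passive optics are lossless, hyperfine structure is ignored, and the vapor is a continuous medium that responds to the local field. Unlike Ref.~\cite{Clader}, we retain the dispersive part of the atomic response.

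The index $j=0$ denotes control off and $j=1$ control on. The contrast of a port is the ratio of its output powers in the two states. The loss $\epsilon$ is the fraction of the input that misses the intended port in the worse state. A rate quoted in GHz stands for $2\pi$ times that frequency.

\subsection{Atomic Model}

Let $\Delta_s$ and $\Delta_c$ be the signal and control detunings, and let $\delta=\Delta_s+\Delta_c$. An atom with Doppler shift $x$ sees
\begin{equation}
\Delta_v=\Delta_s-x,\qquad \delta_v=\delta+\mu x ,
\end{equation}
where $x$ is Gaussian with standard deviation $\sigma_D$ and $\mu=0.0055$ is the fractional wavenumber mismatch. Define $p_2=\gamma_{12}-i\Delta_v$ and $p_3=\gamma_{13}-i\delta_v$, where $\gamma_{12}$ and $\gamma_{13}$ are the coherence decay rates.

The signal is far below saturation (20 fW in Ref.~\cite{Clader}). To first order in its intracavity amplitude $a$, and to all orders in the control, the excited-state amplitudes obey \cite{Gea}
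\begin{subequations}\label{eq:atoms}
\begin{align}
\dot c_2&=-p_2c_2+iwc_3+iga,\\
\dot c_3&=-p_3c_3+iwc_2 .
\end{align}
\end{subequations}
Here $g$ is the local single-photon coupling and $w$ is half the local control Rabi frequency. The steady state is $c_2=iga\chi_j$, with
\begin{equation}\label{eq:chi}
\chi_0=\frac{1}{p_2},\qquad \chi_1=\frac{1}{p_2+w^2/p_3}.
\end{equation}
Put $\zeta=w\chi_1/p_3=w/(p_2p_3+w^2)$. Using $\re\chi=|\chi|^2\re(1/\chi)$, we find
\begin{subequations}\label{eq:identities}
\begin{align}
\re\chi_0&=\gamma_{12}|\chi_0|^2,\\
\re\chi_1&=\gamma_{12}|\chi_1|^2+\gamma_{13}|\zeta|^2,\\
\chi_0-\chi_1&=w\chi_0\zeta .
\end{align}
\end{subequations}

The gap is defined by $\Delta_v\delta_v<0$. There the two terms of $\im(1/\chi_1)=-\Delta_v+w^2\delta_v/|p_3|^2$ have the same sign, so $|\chi_1|\le1/|\Delta_v|$. Also $\re(p_2p_3+w^2)\ge|\Delta_v\delta_v|+w^2$, so $|\zeta|^2\le1/(4|\Delta_v\delta_v|)$. The absorption therefore satisfies
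\begin{equation}\label{eq:gap}
\re\chi_1\le\frac{\gamma_{12}}{\Delta_v^2}+\frac{\gamma_{13}}{4|\Delta_v\delta_v|}
\end{equation}
for every $w$, and hence for every mode profile. If instead the detunings have the same sign, atoms with $w^2=\Delta_v\delta_v$ absorb resonantly.

\subsection{Cavity -- Waveguide Coupling Model}

The disk is coupled to one waveguide at rate $\kappa$ and has intrinsic linewidth $\kappa_0$. Its bare resonance is offset by $\Delta_r$ from the 780 nm line. Coupled-mode theory \cite{Haus} gives
\begin{equation}
\dot a=\Big[i(\Delta_s-\Delta_r)-\frac{\kappa_0+\kappa}{2}\Big]a+i\sum gc_2+i\sqrt\kappa\,s_{in}
\end{equation}
and $s_{out}=s_{in}+i\sqrt\kappa\,a$, where the sum runs over atoms. Let $G^2=\sum g^2$, and let $\avg{\cdot}$ be the average over velocity and over position with weight $g^2$. The atomic term is then $-\Sigma_ja$ with $\Sigma_j=G^2\avg{\chi_j}$. The transmission amplitude is
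\begin{equation}\label{eq:r}
r_j=\frac{Z_j-\kappa/2}{Z_j+\kappa/2},
\end{equation}
where
\begin{equation}\label{eq:Z}
Z_j\equiv R_j-iX_j=\frac{\kappa_0}{2}-i(\Delta_s-\Delta_r)+\Sigma_j .
\end{equation}

We make this waveguide one arm of a Mach--Zehnder interferometer. The input is divided between the disk arm and a reference arm in the amplitude ratio $1:\rho$. The reference arm adds a phase $\phi$, and the arms meet at a balanced coupler. The two outputs carry the fractions
\begin{equation}\label{eq:ports}
T_\pm=\frac{|r_j\pm\rho e^{i\phi}|^2}{2(1+\rho^2)} .
\end{equation}
The unwanted port is dark in both states when $r_0=-r_1=\rho e^{i\phi}$. By Eq.~\eqref{eq:r}, $r_0=-r_1$ is equivalent to $Z_0Z_1=\kappa^2/4$.

This condition can always be met at one frequency. Let $Y=X_1-X_0=\im(\Sigma_0-\Sigma_1)$ and $\tan\theta=Y/(R_0+R_1)$. Choose $\Delta_r$ and $\kappa$ so that
\begin{equation}\label{eq:match}
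X_1=R_1\tan\theta,\qquad \kappa=\frac{2\sqrt{R_0R_1}}{\cos\theta}.
\end{equation}
Then $Z_0=R_0e^{i\theta}/\cos\theta$ and $Z_1=R_1e^{-i\theta}/\cos\theta$, whose product is $\kappa^2/4$. The loss in either state is $(1-\rho^2)/(1+\rho^2)=\kappa R_0/(|Z_0|^2+\kappa^2/4)$, which equals
\begin{equation}\label{eq:eps}
\epsilon_*=\frac{2\sqrt{R_0R_1}}{|Z_0^*+Z_1|}
=\frac{2\sqrt{R_0R_1}}{\sqrt{(R_0+R_1)^2+Y^2}} .
\end{equation}

Equation~\eqref{eq:eps} is a form of the known two-state limit \cite{Schaug,Kawakami,Zanotto,Budget}. We give a short proof of its optimality in the form needed later. Consider any number of disks in a fixed, linear, passive network, and count the network's own losses as extra outputs. Let $s$ be the input amplitude, $b$ the vector of outputs, and $F=Za$ the term that damps each disk mode. Energy conservation reads
\begin{equation}
|s|^2-b^\dagger b=\sum_{\rm disks}(a^*F+F^*a).
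\end{equation}
The network imposes the same linear relations on $(s,b,a,F)$ in both states. The identity therefore holds for every linear combination of the two solutions. For unit input its cross term is
\begin{equation}\label{eq:cross}
1-b_0^\dagger b_1=\sum_{\rm disks}(Z_0^*+Z_1)\,a_0^*a_1 .
\end{equation}

Let $\ell_j=\sum2R_j|a_j|^2$ be the power lost in the disks, and let $\epsilon_*\le1$ be the smallest value of Eq.~\eqref{eq:eps} among them. By the Cauchy--Schwarz inequality, the right side of Eq.~\eqref{eq:cross} has modulus at most $\sqrt{\ell_0\ell_1}/\epsilon_*$. If both signal ports have contrast at least $C$, they contribute at most $2/\sqrt C$ to $|b_0^\dagger b_1|$. The remaining outputs, with total powers $\ell_j'$, contribute at most $\sqrt{\ell_0'\ell_1'}$. Since $\ell_j+\ell_j'\le\epsilon$, we have $\sqrt{\ell_0\ell_1}+\sqrt{\ell_0'\ell_1'}\le\epsilon$. It follows that
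\begin{equation}\label{eq:network}
\epsilon\ge\big(1-2/\sqrt C\big)\,\epsilon_* .
\end{equation}

\subsection{Cavity Field -- Atomic Interaction Model}

We first find how small the vapor can make $\epsilon_*$. Write $\|\chi\|^2=\avg{|\chi|^2}$, $\eta=\kappa_0/2G^2$ and $J=|\avg{\chi_0-\chi_1}|$. Because $w$ depends only on position and $\chi_0$ only on velocity, $\|w\chi_0\|=\|w\|\|\chi_0\|$. The triangle and Cauchy--Schwarz inequalities then give
\begin{equation}
J\le\|\chi_0\|+\|\chi_1\|,\qquad J\le\|w\|\,\|\chi_0\|\,\|\zeta\| .
\end{equation}
From Eqs.~\eqref{eq:identities} and \eqref{eq:Z},
\begin{align}
\frac{R_0R_1}{G^4}&\ge\big(\eta+\gamma_{12}\|\chi_0\|^2\big)\big(\eta+\gamma_{12}\|\chi_1\|^2\big)\nonumber\\
&\quad+\gamma_{12}\gamma_{13}\|\chi_0\|^2\|\zeta\|^2 .
\end{align}
The first product equals
\[
\eta\gamma_{12}\big(\|\chi_0\|+\|\chi_1\|\big)^2+\big(\eta-\gamma_{12}\|\chi_0\|\|\chi_1\|\big)^2,
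\]
so it is at least $\eta\gamma_{12}J^2$. The second term is at least $\gamma_{12}\gamma_{13}J^2/\|w\|^2$. Since $|Z_0-Z_1|=G^2J$, we obtain $4R_0R_1\ge B^2|Z_0-Z_1|^2$, where
\begin{equation}\label{eq:B}
B^2=\frac{2\gamma_{12}\kappa_0}{G^2}+\frac{4\gamma_{12}\gamma_{13}}{\|w\|^2}.
\end{equation}
Finally, $|Z_0^*+Z_1|^2=|Z_0-Z_1|^2+4R_0R_1$, so Eqs.~\eqref{eq:eps} and \eqref{eq:network} yield
\begin{equation}\label{eq:bound}
\epsilon\ge\Big(1-\frac{2}{\sqrt C}\Big)\frac{B}{\sqrt{1+B^2}} .
\end{equation}

This bound holds for all detunings, velocity distributions and mode profiles, and for every passive network of such disks. The first term of $B^2$ agrees at large cooperativity with the limit for a router built on one homogeneous emitter \cite{Budget}. The second is the cost of a finite control field. No increase in density or quality factor removes it.

To evaluate specific designs we let both fields fall off as $e^{-qz}$ with distance $z$ from the surface. Under the weight $g^2dz$, the variable $u=e^{-2qz}$ is uniform on $(0,1]$. Thus $w^2=W^2u$, where $W$ is the surface value of $w$, and $\|w\|^2=W^2/2$. Integrating Eq.~\eqref{eq:chi} over $u$ gives
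\begin{equation}\label{eq:sigma1}
\Sigma_1=\frac{G^2}{W^2}\Big\langle p_3\ln\Big(1+\frac{W^2}{p_2p_3}\Big)\Big\rangle ,
\end{equation}
with only the velocity average remaining. In the gap we set $\xi=W^2/|\Delta_v\delta_v|$ and expand to first order in the decay rates:
\begin{subequations}\label{eq:on}
\begin{align}
\im\Sigma_1&=\frac{G^2}{W^2}\big\langle|\delta_v|\ln(1+\xi)\big\rangle,\\
\re\Sigma_1&=\frac{G^2}{W^2}\Big\langle\gamma_{13}\ln(1+\xi)\nonumber\\
&\qquad\quad+\Big(\gamma_{12}\frac{|\delta_v|}{\Delta_v}-\gamma_{13}\Big)\frac{\xi}{1+\xi}\Big\rangle .
\end{align}
\end{subequations}
Here we have taken $\Delta_v>0>\delta_v$.

With the control off the response is a Voigt profile. To leading order in $\gamma_{12}$,
\begin{subequations}\label{eq:off}
\begin{align}
\im\Sigma_0&=G^2H/\Delta_s,\\
\re\Sigma_0&=\frac{G^2\gamma_{12}}{\sigma_D^2}(H-1)+\sqrt{\frac{\pi}{2}}\frac{G^2}{\sigma_D}e^{-\Delta_s^2/2\sigma_D^2}.
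\end{align}
\end{subequations}
In these expressions $H=2yD(y)$, where $D$ is Dawson's integral and $y=\Delta_s/\sqrt2\sigma_D$. In the wing, $H\simeq1+h+3h^2+15h^3+\cdots$ with $h=\sigma_D^2/\Delta_s^2$.

Our designs have $\Delta_s\ge5\sigma_D$ and $|\delta|\ge20$ MHz. Fewer than $3\times10^{-7}$ of the atoms then lie outside the gap. Equation~\eqref{eq:off} includes them, and they are negligible in Eq.~\eqref{eq:sigma1}, whose singularity is only logarithmic. We average Eqs.~\eqref{eq:on} with the three-point Gauss--Hermite rule, which has nodes $x=0,\pm\sqrt3\sigma_D$ and weights $2/3,1/6,1/6$. The omitted terms are of relative order $h^3$ and $(\gamma_{13}/\delta)^2$, and amount to about $10^{-3}$ or less.

\subsection{Wall Collision Model}

Neither Ref.~\cite{Clader} nor the model above accounts for atoms crossing the evanescent layer and striking the disk. We estimate this effect using the boundary condition of selective-reflection theory, in which atoms leave the wall in the ground state \cite{Nienhuis,Schuller}. Natural widths and $\mu$ are dropped in this subsection.

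An atom arriving at $t=0$ with normal speed $|v_z|$ sees the envelope $f=e^{\nu t}$, where $\nu=q|v_z|$. Let $g_0$ be the surface value of $g$, and put $\psi=(c_2,c_3)^T/(ig_0a)$. Equations~\eqref{eq:atoms} become
\begin{equation}\label{eq:moving}
\dot\psi=-M\psi+\begin{pmatrix}f\\0\end{pmatrix},\quad
M=\begin{pmatrix}p_2&-iWf\\-iWf&p_3\end{pmatrix},
\end{equation}
and
\begin{equation}\label{eq:sigmawall}
\Sigma=G^2\Big\langle2\nu\int_{-\infty}^0(f,0)\,\psi\,dt\Big\rangle .
\end{equation}
Because $M$ is symmetric, reversing a trajectory transposes its propagator. Departing atoms therefore contribute the same amount as arriving ones, and Eq.~\eqref{eq:sigmawall} covers both. We write $\gamma_w=\avg{\nu}=\sqrt{2/\pi}\,qv_T$, where $v_T$ is the rms velocity along one axis.

For $\nu\ll\Delta_s,|\delta|$, an atom in the gap follows the field adiabatically. With $\bar\psi=M^{-1}(f,0)^T$ we have $\psi\simeq\bar\psi-M^{-1}d\bar\psi/dt$. The correction to the integrand of Eq.~\eqref{eq:sigmawall} is the total derivative $-\frac12\,d(\bar\psi^T\bar\psi)/dt$, so only its value at the wall matters. Neglecting Doppler shifts, it adds
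\begin{equation}\label{eq:wallgap}
\gamma_wG^2\frac{\delta^2+W^2}{(|\Delta_s\delta|+W^2)^2}
\end{equation}
to $R_1$, and $\gamma_wG^2/\Delta_s^2$ to $R_0$. Suppose the latter dominates $R_0$, and that $\Delta_s,|\delta|\ll W$. Then $Y\simeq G^2/\Delta_s$, and Eq.~\eqref{eq:eps} gives
\begin{equation}\label{eq:epsgap}
\epsilon_{\rm gap}^2\simeq\frac{2\gamma_w\kappa_0}{G^2}+\frac{4\gamma_w^2}{W^2}.
\end{equation}

For resonant EIT, $p_3=0$ and Eq.~\eqref{eq:moving} has the constant dark solution $(0,i/W)^T$. An atom starting from $\psi=0$ reaches the wall with second component $(i/W)(1-A)$, where $A$ is the amplitude to remain in $\ket{3}$ under the homogeneous equation. The second row of Eq.~\eqref{eq:moving} shows that the integral in Eq.~\eqref{eq:sigmawall} is this component divided by $iW$. Hence $\Sigma_1=2G^2\avg{\nu(1-A)}/W^2$, which is the cost of preparing the dark state \cite{Harris}. The amplitude $A$ equals $\cos(W/\nu)$ at zero Doppler shift, and its oscillations average away for $W\gg\gamma_w$.

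With the control off, the resonant response is
\begin{equation}
\Sigma_0=\Big\langle\frac{G^2}{\nu+i\beta v}\Big\rangle
=\sqrt{\frac2\pi}\,\frac{G^2}{kv_T}\arctan\frac kq .
\end{equation}
Here $k$ is the vacuum wavenumber, $\beta=\sqrt{k^2+q^2}$, and the average is done in polar coordinates in velocity space. For the representative value $q=k$, an effective index of $\sqrt2$, this is $G^2/2\gamma_w$. Equation~\eqref{eq:eps} then gives
\begin{equation}\label{eq:epsres}
\epsilon_{\rm res}^2\simeq\frac{4\gamma_w\kappa_0}{G^2}+\frac{16\gamma_w^2}{W^2}.
\end{equation}

\section{Results}

Table~\ref{tab:parameters} lists our parameters. Reference~\cite{Clader} does not state $G$, $W$ or the beam directions, so we infer them from its results. In its add--drop geometry each waveguide couples at a rate $\kappa_1$. The through and drop transmissions are $4\Delta_s^2+(\kappa_0+\kappa_e)^2$ and $4\kappa_1^2$, each divided by $4\Delta_s^2+(\kappa_0+\kappa_e+2\kappa_1)^2$, where $\kappa_e=2\re\Sigma_j$. The reported drop contrast of 38 dB at $\kappa_1=5.9$ GHz requires $\kappa_e\approx930$ GHz with the control off. Equation~\eqref{eq:off} then gives $G^2=90$ GHz$^2$.

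\begin{table}[t]
\caption{\label{tab:parameters}Model parameters. The first four follow from values stated in Ref.~\cite{Clader}. The last two are inferred from its results.}
\begin{ruledtabular}
\begin{tabular}{llll}
{\bf Variable}&{\bf Description}&{\bf Value}&{\bf Units}\\ \hline
$\kappa_0$&Intrinsic linewidth&106.7&MHz\\
$\gamma_{12}$&One-photon decay rate&3.0&MHz\\
$\gamma_{13}$&Two-photon decay rate&215&kHz\\
$\sigma_D$&Doppler width&240&MHz\\
$G^2$&Collective coupling squared&90&GHz$^2$\\
$W$&Control coupling at 2 $\mu$W&5.0&GHz\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a resonant control beam, the logarithm in Eq.~\eqref{eq:sigma1} has imaginary part $\pm\pi$ for atoms outside the gap. Away from line center this gives
\begin{equation}\label{eq:vshape}
\kappa_e\simeq2\pi\frac{G^2}{W^2}|\Delta_s|\,\Phi(|\Delta_s|/\sigma_D),
\end{equation}
where $\Phi$ is the standard normal distribution function. The single value $W=5$ GHz reproduces all four published 20 dB bandwidths. For $\kappa_1=26.7$ GHz, we find through and drop contrasts of 20.3 and 19.9 dB at the band edge $\Delta_s=258$ MHz. For $\kappa_1=5.9$ GHz, we find 19.7 and 20.3 dB at the respective edges, 85 and 420 MHz. The on-resonance losses and drop contrasts also agree, while the through contrasts come out about 2 dB high. We quote control powers at the buildup of Ref.~\cite{Clader}, so that $W^2$ is proportional to power.

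These values show the limits of resonant operation. For $\Delta_s=\Delta_c=0$ both $\Sigma_j$ are real, with $R_0=465$ GHz and $0\le\Sigma_1\le G^2/\gamma_{12}$. Equation~\eqref{eq:network} then forbids a loss below 0.09 dB at 35 dB contrast, whatever the control power or network. Moreover, by Eq.~\eqref{eq:vshape}, the 38 dB design falls below 35 dB within 10 MHz of line center, even when dispersion is ignored.

We now move into the gap. Table~\ref{tab:narrow} gives two single-frequency designs obtained from Eqs.~\eqref{eq:match}, \eqref{eq:eps}, \eqref{eq:on} and \eqref{eq:off}. Both extinguish the unwanted port completely in each state. Design A uses the original control field and loses 0.32\% of the signal, seven times less than the resonant switch. Equation~\eqref{eq:bound} shows that no design with complete extinction can lose less than 0.27\%. Design B uses one hundredth of the control intensity and still loses three times less than the resonant switch.

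\begin{table}[t]
\caption{\label{tab:narrow}Performance at a single frequency. The last row is Eq.~\eqref{eq:bound} for complete extinction.}
\begin{ruledtabular}
\begin{tabular}{lllll}
{\bf Quantity}&{\bf Ref.~\cite{Clader}}&{\bf A}&{\bf B}&{\bf Units}\\ \hline
Control power&2000&2000&20&nW\\
$\Delta_s$&0&1.2&1.2&GHz\\
$\delta$&0&$-20$&$-20$&MHz\\
$R_0$&465&0.272&0.272&GHz\\
$R_1$&0.074&0.058&0.190&GHz\\
$Y$&0&78.0&60.9&GHz\\
$\Delta_r$&0&$-13$&$-41$&GHz\\
Coupling rate&$2\times5.9$&59&60&GHz\\ \hline
\multicolumn{5}{c}{\bf Results}\\
Contrast&38&$\infty$&$\infty$&dB\\
Loss&0.1&0.014&0.033&dB\\
Lower bound&0.012&0.012&0.023&dB\\
\end{tabular}
\end{ruledtabular}
\end{table}

For broadband operation we need $X_0X_1\simeq-\kappa^2/4$ at every frequency in the band. The gap makes this possible because $|X_0|$ falls roughly as $1/\Delta_s$, while $X_1$ rises roughly linearly. Design C uses $W=5$ GHz and the fixed settings
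\begin{gather}
\Delta_c=-2.25~{\rm GHz},\qquad \Delta_r=-17.0~{\rm GHz},\nonumber\\
\kappa=40.8~{\rm GHz},\qquad \rho=0.996,\\
\phi=1.058+0.824\,(\Delta_s/{\rm GHz}-1.7).\nonumber
\end{gather}
This reference phase is that of a plain delay of 131 ps. Write $r_j=(-1)^j|r_j|e^{i(\phi+e_j)}$. Up to terms of order $(R_j/\kappa)^2$, the phase errors are
\begin{equation}
e_0=2\arctan\frac{\kappa}{2|X_0|}-\phi,\quad
e_1=2\arctan\frac{2X_1}{\kappa}-\phi .
\end{equation}
They are listed in Table~\ref{tab:broad}, together with the disk absorptions $A_j=1-|r_j|^2=2\kappa R_j/|Z_j+\kappa/2|^2$.

\begin{table}[t]
\caption{\label{tab:broad}Response of design C across its band. Frequencies are in GHz, phase errors in mrad and absorptions in percent.}
\begin{ruledtabular}
\begin{tabular}{crrrrcc}
$\Delta_s$&$X_0$&$X_1$&$e_0$&$e_1$&$A_0$&$A_1$\\ \hline
1.2&$-60.267$&6.641&6.8&$-16.6$&0.55&1.14\\
1.3&$-53.588$&7.788&$-0.9$&1.0&0.58&1.07\\
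1.4&$-47.973$&8.894&$-6.7$&11.5&0.62&1.01\\
1.5&$-43.173$&9.973&$-10.4$&16.2&0.66&0.95\\
1.6&$-39.013$&11.038&$-12.0$&16.3&0.70&0.90\\
1.7&$-35.367$&12.101&$-11.6$&12.8&0.75&0.85\\
1.8&$-32.141$&13.178&$-9.3$&6.7&0.79&0.80\\
1.9&$-29.264$&14.287&$-5.2$&$-0.9$&0.84&0.75\\
2.0&$-26.678$&15.455&0.5&$-8.5$&0.89&0.71\\
2.1&$-24.340$&16.728&7.5&$-14.0$&0.94&0.66\\
2.2&$-22.214$&18.222&15.7&$-11.9$&0.99&0.62\\
\end{tabular}
\end{ruledtabular}
\end{table}

Between rows, $e_j$ departs from linear interpolation by at most $(0.1~{\rm GHz})^2\max|e_j''|/8$. Differentiating the closed forms gives $|e_j''|<1$ rad/GHz$^2$, except for $e_1$ in the last interval, where the curvature reaches about 3 rad/GHz$^2$. Hence $|e_j|\le0.018$ over the whole band. The moduli $|r_j|$ stay within 0.002 of $\rho$. By Eq.~\eqref{eq:ports}, the unwanted port receives
\begin{equation}\label{eq:leak}
\frac{(|r_j|-\rho)^2+4\rho|r_j|\sin^2(e_j/2)}{2(1+\rho^2)}<8.3\times10^{-5}.
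\end{equation}
The loss is this leakage plus $A_j/(1+\rho^2)$, which totals less than 0.59\%. Both ports therefore have more than 40 dB contrast and less than 0.026 dB loss over a full 1 GHz. This band is at least fifty times wider than the 35 dB band of the resonant switch, and the loss is about four times smaller.

The advantage is not an artifact of the calibration. Adding enough absorption to remove the 2 dB discrepancy noted above raises the loss of design A only to 0.015 dB. The textbook expression $G^2=0.3Nd_s^2\omega/2\hbar\epsilon_0$, with the 30\% overlap, density $N$ and dipole moment $d_s$ of Ref.~\cite{Clader}, gives 22 GHz$^2$, a quarter of the value implied by its results. With that value design A loses 0.035 dB, while the resonant limit rises to about 0.19 dB.

We have assumed that the control is injected separately, with its mode tuned to resonance and its buildup unchanged. If it shares the signal coupler, the stored energy per unit power is $4/\kappa$, compared with $1/\kappa_1$ in the add--drop geometry. Relative to $\kappa_1=5.9$ GHz, the quoted powers then rise by a factor of 2.5 for designs A and B and 1.7 for design C.

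Two effects outside the model matter for a disk this small. The first is the finite number of atoms, to which a dispersive switch is more sensitive than an absorptive one. Poisson fluctuations give $\Sigma_0$ a variance $G^4\|\chi_0\|^2/N_{\rm eff}$, where $N_{\rm eff}=G^4/\sum g^4=2G^2/g_0^2$. Treating them as slow and linearizing Eq.~\eqref{eq:r}, we obtain an extra leakage
\begin{equation}\label{eq:shot}
\frac{\kappa^2G^4\|\chi_0\|^2}{4N_{\rm eff}\,|Z_0+\kappa/2|^4}.
\end{equation}
A mode volume of 6 $\mu$m$^3$ and an index of 2 give $g_0^2\approx0.6$ GHz$^2$, so $N_{\rm eff}\approx300$. This would limit designs A--C to contrasts between 24 and 33 dB.

At a single frequency, weaker coupling restores the contrast. Take the laser detunings of design A with $\kappa=23.6$ GHz, which also removes the shared-coupler penalty. Setting $X_0X_1=-\kappa^2/4$ gives $X_0=-76.1$ GHz and $X_1=1.83$ GHz, so that $A_0=0.22\%$ and $A_1=1.91\%$. With $\rho e^{i\phi}=r_0$, the leakage is $9\times10^{-5}$ with the control off, from Eq.~\eqref{eq:shot}, and $2\times10^{-5}$ with it on. The estimated performance including number fluctuations is then 40 dB contrast with 0.042 dB loss.

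The second effect, wall collisions, is larger and affects both schemes. For $q=k$ and $kv_T=240$ MHz we have $\gamma_w=0.19$ GHz. Equations~\eqref{eq:epsgap} and \eqref{eq:epsres} then give losses of roughly 0.4 dB in the gap and 0.7 dB on resonance. The equal contrast of the add--drop switch, $R_0/R_1$, falls to about 22 dB. These are leading-order estimates, since $W=5$ GHz satisfies the required inequalities only moderately well. They indicate that neither scheme would reach its idealized loss in this disk. The gap keeps an advantage of between $\sqrt2$ and 2 in loss. At high density it reaches 0.1 dB at $W\approx17$ GHz rather than 34 GHz, a fourfold saving in control power.

\section{Conclusions}

Tuning the signal between the one-photon and two-photon resonances protects a vapor-clad resonator from both Doppler broadening and the nonuniformity of the control field. Under the assumptions of Ref.~\cite{Clader}, this turns a switch with 38 dB contrast and 0.1 dB loss at line center into one with more than 40 dB contrast and less than 0.03 dB loss across 1 GHz. At a single frequency it allows complete extinction, either at one hundredth of the control intensity or with a loss within 20\% of the bound in Eq.~\eqref{eq:bound}. A substantially lower loss would require a larger value of $G^2/\kappa_0\gamma_{12}$.

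The bound and the broadband figures apply to the local, continuous model. In a real microdisk, our estimates show that wall collisions dominate the loss of both schemes and that number fluctuations limit the broadband contrast. Hyperfine structure, surface shifts and switching transients remain to be treated. Since the leading motional loss in the gap depends only on the field at the wall, larger resonators that keep the light away from their surfaces are the natural setting in which to approach the bound.

\end{document}
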